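\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathscr{C}}
\newcommand{\mD}{\mathscr{D}}
\newcommand{\mF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}

\title[Elementary counterexamples to $B+B+t$ generalizations]{An elementary proof of the counterexamples to generalizations of the Erd\H{o}s $B+B+t$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 05D10; Secondary: 11B13, 11T06}

\begin{document}

\begin{abstract}
Ackelsberg constructed sets of density arbitrarily close to $1$ that avoid every shift of certain infinite sumsets, product sets, polynomial configurations, and product-sum sets. We give one short, self-contained proof of all four results.

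The original treatment of the polynomial configurations $\{P(b_1)+b_2+t : b_1<b_2\}$ depends on the Fried--Turnwald solution of Schur's conjecture and on Dirichlet's theorem. We replace both by a power-sum identity in $\F_p$ and Euclid's argument for the infinitude of primes.
\end{abstract}

\maketitle

\section{Introduction}

Confirming a conjecture of Erd\H{o}s, Kra, Moreira, Richter, and Robertson \cite{kmrr} proved that each subset of $\N$ of positive density contains $\{b_1+b_2+t : b_1,b_2\in B,\ b_1\ne b_2\}$ for some infinite set $B$ and some shift $t$. Their survey \cite{survey} asks whether the same is true of many other patterns. Ackelsberg \cite{ack} showed that for four kinds of pattern it is not. This note gives a simpler proof of his theorems. We first state them, and then explain where the simplification lies.

\subsection{Sumsets in abelian groups}

Throughout, $\Gamma$ is a countable abelian group. A sequence $\Phi=(\Phi_N)$ of nonempty finite subsets of $\Gamma$ is a \emph{F{\o}lner sequence} if $|(\Phi_N+x)\triangle\Phi_N|=o(|\Phi_N|)$ for each $x\in\Gamma$. We write
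\[
\overline d_\Phi(A)=\limsup_{N\to\infty}\frac{|A\cap\Phi_N|}{|\Phi_N|}
\qquad\text{and}\qquad
d^*(A)=\sup_\Phi \overline d_\Phi(A).
\]
Let $B^{\oplus k}$ denote the set of sums of $k$ distinct elements of $B$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{ack}}]\label{thm:sum}
Let $k\in\N$ satisfy $[\Gamma:k\Gamma]=\infty$, and let $\eps>0$. Some set $A\subseteq\Gamma$ with $d^*(A)>1-\eps$ contains no set $B^{\oplus k}+t$ with $B\subseteq\Gamma$ infinite and $t\in\Gamma$.
\end{theorem}

For $k=2$ the hypothesis is sharp, by a theorem of Charamaras and Mountakis \cite{cm}. As recorded in \cite{ack}, Tao also noticed that their theorem needs $[\Gamma:2\Gamma]<\infty$.

\subsection{Product sets in $(\N,\times)$}

For subsets of $\N$, the densities $d^*$ and $d^*_\times$ are defined using F{\o}lner sequences of $(\Z,+)$ and of $(\Q_{>0},\times)$, respectively, whose terms lie in $\N$.

\begin{theorem}[{\cite[Theorem 1.4]{ack}}]\label{thm:product}
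Let $\eps>0$. Some set $A\subseteq\N$ with $d^*_\times(A)>1-\eps$ contains no set
\[
\{t\,b_1\cdots b_k : b_1,\dots,b_k\in B,\ b_1<\dots<b_k\}
\]
with $B\subseteq\N$ infinite, $t\in\Q_{>0}$, and $k\ge2$.
\end{theorem}

\subsection{Polynomial configurations}

The next theorem is the one for which deep tools were used.

\begin{theorem}[{\cite[Theorem 1.5]{ack}}]\label{thm:poly}
Let $P\in\Q[x]$ satisfy $P(\Z)\subseteq\Z$ and $\deg P\ge2$, and let $\eps>0$. Some set $A\subseteq\N$ with $d^*(A)>1-\eps$ contains no set
\[
\{P(b_1)+b_2+t : b_1,b_2\in B,\ b_1<b_2\}
\]
with $B\subseteq\N$ infinite and $t\in\Z$.
\end{theorem}

\subsection{Product-sum sets}

The last pattern mixes the two operations.

\begin{theorem}[{\cite[Theorem 1.7]{ack}}]\label{thm:mixed}
Let $\eps>0$. Some set $A\subseteq\N$ with $d^*(A)>1-\eps$ contains no set
\[
\{b_1b_2+b_3+t : b_1,b_2,b_3\in B,\ b_1<b_2<b_3\}
\]
with $B\subseteq\N$ infinite and $t\in\Z$.
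\end{theorem}

\subsection{Remarks about earlier proofs}

We keep the strategy of \cite{ack}, which adapts an example of Straus: pass to a part of $B$ lying in one residue class, and delete the few classes in which the pattern can then lie. For Theorem \ref{thm:poly}, the difficulty is to show that a nonlinear polynomial $Q$ takes an arbitrarily small proportion of the residues to a suitable modulus.

The proofs of this fact that we know use \emph{one} omitted residue for each prime $p$ modulo which $Q$ is not a permutation. They must therefore show that $\sum 1/p$ diverges over those primes. Ackelsberg \cite[Lemma 4.3]{ack} does this with Dirichlet's theorem and the Fried--Turnwald theorem \cite{fried,turnwald-schur}, which describes the polynomials that are permutations modulo infinitely many primes. Leonetti and Tringali \cite[Theorem 3.9]{lt}, extending a result of Buck \cite{buck} on the squares, had earlier obtained the fact from the Frobenius density theorem. A third route is Hermite's criterion applied to primes $p\equiv1\pmod{\deg Q}$, but this again calls on Dirichlet's theorem for the divergence.

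Our observation is that nothing about the distribution of primes is needed. A polynomial of degree $d$ that omits one residue modulo $p$ omits at least $p/(2d)$ of them. So \emph{any} infinite set of such primes will do, however sparse, and the prime divisors of the numbers $Q(n+1)-Q(n)$ form one. Neither ingredient is new. The first is a weak form of a bound of Wan \cite{wan}, of which Turnwald \cite{turnwald-criterion} gave an elementary proof, and the second is a theorem of Schur \cite{schur}. We prove each in a few lines.

The rest of the argument is also shorter than in \cite{ack}. A direct truncation replaces the inductive proof of countable subadditivity, linear algebra replaces the structure theorem for groups of bounded exponent, and all patterns and shifts are handled in a single step. No proof below relies on a cited result.

\section{The Straus example and a general criterion}

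Straus found sets of density close to $1$ that contain no shift of the set of finite sums of an infinite sequence (see \cite[Section 2]{ack}). Such a set of sums has infinitely many elements divisible by any given $q$. To rule out the shift $t$, it is therefore enough to delete a tail of one progression $q_t\Z+t$, and this costs little when $q_t$ is large. The following definition describes the patterns to which we apply this idea.

Call a map $f\colon\Gamma^k\to\Gamma$ \emph{compressible} if for each $\delta>0$ there is a subgroup $\Lambda\le\Gamma$ of finite index such that the set
\[
\{f(b_1,\dots,b_k) : b_1\equiv\dots\equiv b_k \pmod\Lambda\}
\]
meets fewer than $\delta\,[\Gamma:\Lambda]$ cosets of $\Lambda$.

\begin{theorem}\label{thm:criterion}
Let $\mF$ be a countable family of compressible maps $f\colon\Gamma^k\to\Gamma$, where $k$ may depend on $f$. Assume that each $f$ is injective in its last variable when the others are fixed. For any F{\o}lner sequence $\Phi$ and any $\eps>0$, there is a set $A\subseteq\Gamma$ with the following properties.
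\begin{enumerate}
\item $|A\cap\Phi_N|\ge(1-\eps)|\Phi_N|$ for all $N$.
\item For each $f\in\mF$ and $t\in\Gamma$ there is $M\in\N$ such that, whenever $b_1,\dots,b_M\in\Gamma$ are distinct, $f(b_{i_1},\dots,b_{i_k})+t\notin A$ for some $i_1<\dots<i_k$.
\end{enumerate}
\end{theorem}

\section{Key lemma and proof of Theorem \ref{thm:criterion}}

The deletion step is the following lemma, which takes the place of \cite[Lemma 3.1]{ack}.

\begin{lemma}\label{lem:delete}
Let $D_1,D_2,\ldots\subseteq\Gamma$ satisfy $\overline d_\Phi(D_j)<2^{-j}\eps$. Then there is $A\subseteq\Gamma$ such that each $A\cap D_j$ is finite and $|A\cap\Phi_N|\ge(1-\eps)|\Phi_N|$ for all $N$.
\end{lemma}

\begin{proof}
For each $j$, only finitely many $N$ satisfy $|D_j\cap\Phi_N|>2^{-j}\eps|\Phi_N|$. Let $E_j$ be the union of the corresponding sets $\Phi_N$. Then $E_j$ is finite, and $D_j\setminus E_j$ occupies a proportion at most $2^{-j}\eps$ of \emph{every} $\Phi_N$. Take $A=\Gamma\setminus\bigcup_j(D_j\setminus E_j)$.
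\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $\Lambda$ has finite index, then $|(\Lambda+x)\cap\Phi_N|=|\Lambda\cap\Phi_N|+o(|\Phi_N|)$ by the F{\o}lner property, so each coset of $\Lambda$ has density $1/[\Gamma:\Lambda]$ along $\Phi$.

List the elements of $\mF\times\Gamma$ as $(f_j,t_j)$, $j\in\N$. By compressibility, there are a subgroup $\Lambda_j$ of finite index and a union $D_j$ of its cosets such that $\overline d_\Phi(D_j)<2^{-j}\eps$ and
\[
f_j(b_1,\dots,b_k)+t_j\in D_j\qquad\text{whenever } b_1\equiv\dots\equiv b_k\pmod{\Lambda_j}.
\]
Let $A$ be given by Lemma \ref{lem:delete}. Then (1) holds.

For (2), fix $j$ and put $r=|A\cap D_j|$ and $M=(k+r)[\Gamma:\Lambda_j]$. Among distinct elements $b_1,\dots,b_M$, some $k+r$ are congruent modulo $\Lambda_j$. Use the first $k-1$ of these as the first $k-1$ arguments of $f_j+t_j$, and let the last argument run over the remaining $r+1$. This produces $r+1$ distinct elements of $D_j$, and they cannot all lie in $A$.
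\end{proof}

\section{Constructing the counterexamples}

Each of our four patterns is given by a map that is injective in its last variable, so only compressibility has to be checked. We apply Theorem \ref{thm:criterion} with $\eps/2$ in place of $\eps$ to obtain strict inequalities. When $B\subseteq\N$, we list its elements in increasing order.

\subsection{Sumsets in abelian groups}

\begin{lemma}\label{lem:sum}
If $[\Gamma:k\Gamma]=\infty$, then $(x_1,\dots,x_k)\mapsto x_1+\dots+x_k$ is compressible.
\end{lemma}

\begin{proof}
Multiplication by $a$ maps $\Gamma/b\Gamma$ onto $a\Gamma/ab\Gamma$, so $[\Gamma:ab\Gamma]\le[\Gamma:a\Gamma][\Gamma:b\Gamma]$. Hence $\Gamma/p\Gamma$ is infinite for some prime $p\mid k$. As an infinite vector space over $\F_p$, it maps linearly onto $\F_p^s$ for every $s$. The kernel $\Lambda$ of the resulting map $\Gamma\to\F_p^s$ has index $p^s$. Since $p\mid k$, any sum of $k$ elements that are congruent modulo $\Lambda$ lies in the single coset $\Lambda$.
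\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Apply Theorem \ref{thm:criterion} to this one map, with any F{\o}lner sequence.
\end{proof}

\subsection{Product sets in $(\N,\times)$}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Take $\Gamma=(\Q_{>0},\times)$. For $k\ge2$, the primes $p_1,p_2,\dots$ lie in distinct cosets of the subgroup of $k$th powers, so the map $x_1\cdots x_k$ is compressible by Lemma \ref{lem:sum}. Apply Theorem \ref{thm:criterion} to the family of all these maps and to the F{\o}lner sequence
\[
\Phi_N=\{p_1^{e_1}\cdots p_N^{e_N} : 0\le e_i<N\}\subseteq\N.
\]
Then $A\cap\N$ is the required set.
\end{proof}

\subsection{Polynomial configurations}

We begin with the weak form of Wan's bound.\footnote{Wan's theorem \cite{wan} gives $m\ge(p-1)/d$. Losing a factor of $2$ is harmless here and allows a very short proof by power sums, in the spirit of Hermite's criterion and of \cite{turnwald-criterion}.}

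\begin{lemma}\label{lem:omit}
Let $p$ be prime, let $d\ge1$, and let $Q\in\F_p[x]$ have degree at most $d$. If $Q\colon\F_p\to\F_p$ omits exactly $m$ values and $m\ge1$, then $m\ge p/(2d)$.
\end{lemma}

\begin{proof}
A polynomial of degree less than $p-1$ sums to zero over $\F_p$. This is clear for constants. For $0<j<p-1$, choose $u\ne0$ with $u^j\ne1$; the substitution $x\mapsto ux$ gives $\sum_x x^j=u^j\sum_x x^j$, so this sum vanishes.

Let $n(y)=|Q^{-1}(y)|$ and $S=\{y\in\F_p : n(y)\ne1\}$. The integers $n(y)$ have average $1$ and exactly $m$ of them are zero, so at most $m$ of them exceed $1$. Thus $|S|\le2m$. Fix an omitted value $y_0$ and put $h(y)=\prod_{s\in S\setminus\{y_0\}}(y-s)$. Then, in $\F_p$,
\[
\sum_{y\in\F_p}h(y)-\sum_{x\in\F_p}h(Q(x))=\sum_{y\in\F_p}\bigl(1-n(y)\bigr)h(y)=h(y_0)\ne0.
\]
So $h$ or $h\circ Q$ has degree at least $p-1$. Both have degree at most $d(2m-1)$, and therefore $2dm\ge p-1+d\ge p$.
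\end{proof}

Euclid's argument, in the form due to Schur \cite{schur}, supplies primes to which this applies.

\begin{lemma}\label{lem:primes}
If $Q\in\Z[x]$ has degree at least $2$, then $Q$ omits a value modulo $p$ for infinitely many primes $p$.
\end{lemma}

\begin{proof}
The polynomial $R(x)=Q(x+1)-Q(x)$ is nonconstant. Fix $a\in\Z$ with $c=R(a)\ne0$, and let $K\in\N$ be arbitrary. For $z\in\N$, put $n=a+cKz$. Then $R(n)/c$ is an integer congruent to $1$ modulo $K$. For large $z$ its absolute value exceeds $1$, so it has a prime factor $p$, and $p\nmid K$. Since $Q(n+1)\equiv Q(n)\pmod p$, the map $Q$ is not injective on $\F_p$, and hence not surjective. As $K$ was arbitrary, there are infinitely many such $p$.
\end{proof}

\begin{proposition}\label{prop:poly}
Let $f\in\Q[x_1,\dots,x_k]$ satisfy $f(\Z^k)\subseteq\Z$. If $f(x,\dots,x)$ has degree $d\ge2$, then $f\colon\Z^k\to\Z$ is compressible.
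\end{proposition}

\begin{proof}
Choose $L\in\N$ such that $Lf$ has integer coefficients, and let $Q(x)=Lf(x,\dots,x)$. By Lemma \ref{lem:primes}, for any $s$ there are $s$ distinct primes, none dividing $L$, modulo each of which $Q$ omits a value. Let $q$ be their product. By Lemma \ref{lem:omit} and the Chinese remainder theorem, $Q$ takes at most $(1-\frac1{2d})^s q$ values modulo $q$.

If $b_1\equiv\dots\equiv b_k\pmod q$, then $Lf(b_1,\dots,b_k)\equiv Q(b_1)\pmod q$. Since $L$ is invertible modulo $q$, these values of $f$ lie in at most $(1-\frac1{2d})^s q$ cosets of $q\Z$. Now take $s$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The map $P(x_1)+x_2$ is compressible by Proposition \ref{prop:poly}, because $P(x)+x$ has degree at least $2$. Apply Theorem \ref{thm:criterion} with $\Gamma=\Z$ and $\Phi_N=\{1,\dots,N\}$, and intersect $A$ with $\N$.
\end{proof}

\subsection{Product-sum sets}

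\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Argue in the same way with $x_1x_2+x_3$, whose restriction to the diagonal is $x^2+x$.
\end{proof}

\section{Concluding remarks}

The refinements mentioned in \cite{ack} are already contained in Theorem \ref{thm:criterion}. Part (2) bounds $|B|$ in terms of the pattern and the shift, as announced in \cite[Section 5]{ack}. Since $\mF$ may be countably infinite, one set $A\subseteq\N$ serves for Theorem \ref{thm:mixed} and for all $P$ in Theorem \ref{thm:poly}. By part (1), this set can be taken to satisfy $|A\cap\{1,\dots,N\}|\ge(1-\eps)N$ for every $N$.

Lemma \ref{lem:delete} also gives the abstract criterion \cite[Theorem 2.2]{ack}. There one has a family $\mC$ of infinite subsets of $\Gamma$ that is closed under intersection with the members of a family $\mD$, where $\inf_{D\in\mD}\overline d_\Phi(D)=0$. The claim is that some set $A$ of lower density greater than $1-\eps$ along $\Phi$ has no translate in $\mC$. To prove it, write $\Gamma=\{t_1,t_2,\dots\}$, choose $D_j\in\mD$ with $\overline d_\Phi(D_j)<2^{-j}\eps/2$, and apply the lemma to the sets $D_j+t_j$ with $\eps/2$ in place of $\eps$. Each $(A-t_j)\cap D_j$ is then finite, so $A-t_j\notin\mC$.

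\begin{thebibliography}{99}

\bibitem{ack}
E.~Ackelsberg, \emph{Counterexamples to generalizations of the Erd\H{o}s $B+B+t$ problem}, arXiv:2404.17383 (2024).

\bibitem{buck}
R.~C. Buck, \emph{The measure theoretic approach to density}, Amer. J. Math. \textbf{68} (1946), 560--580.

\bibitem{cm}
D.~Charamaras and A.~Mountakis, \emph{Finding product sets in some classes of amenable groups}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{fried}
M.~Fried, \emph{On a conjecture of Schur}, Michigan Math. J. \textbf{17} (1970), 41--55.

\bibitem{kmrr}
B.~Kra, J.~Moreira, F.~K. Richter, and D.~Robertson, \emph{A proof of Erd\H{o}s's $B+B+t$ conjecture}, arXiv:2206.12377.

\bibitem{survey}
B.~Kra, J.~Moreira, F.~K. Richter, and D.~Robertson, \emph{Problems on infinite sumset configurations in the integers and beyond}, arXiv:2311.06197.

\bibitem{lt}
P.~Leonetti and S.~Tringali, \emph{On small sets of integers}, arXiv:1905.08075.

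\bibitem{schur}
I.~Schur, \emph{\"Uber die Existenz unendlich vieler Primzahlen in einigen speziellen arithmetischen Progressionen}, Sitzungsber. Berliner Math. Ges. \textbf{11} (1912), 40--50.

\bibitem{turnwald-criterion}
G.~Turnwald, \emph{A new criterion for permutation polynomials}, Finite Fields Appl. \textbf{1} (1995), 64--82.

\bibitem{turnwald-schur}
G.~Turnwald, \emph{On Schur's conjecture}, J. Austral. Math. Soc. Ser. A \textbf{58} (1995), 312--357.

\bibitem{wan}
D.~Wan, \emph{A $p$-adic lifting lemma and its applications to permutation polynomials}, in Finite Fields, Coding Theory, and Advances in Communications and Computing, Lecture Notes in Pure and Appl. Math. \textbf{141}, Dekker, 1993, 209--216.

\end{thebibliography}

\end{document}
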